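# The universality of logarithmic loss by the mean value theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Painsky and Wornell proved that the regret of a smooth, proper, convex binary loss is at most an explicit multiple of the Kullback–Leibler divergence. We prove this in a few lines, using only first derivatives and one application of Cauchy's mean value theorem. Separately, we show that smoothness need not be assumed, that the constant is sharp, and that the theorem extends to smooth losses on every finite alphabet without a separability assumption.

## 1. The theorem and earlier work

A *binary loss* is a pair of functions $l_0,l_1:[0,1]\to(-\infty,\infty]$ that are finite on $(0,1)$. With the convention $0\cdot\infty=0$, its expected loss, entropy and regret are

$$L(p,q)=(1-p)\,l_0(q)+p\,l_1(q),\qquad G(p)=L(p,p),\qquad D(p\|q)=L(p,q)-G(p).$$

We call the loss

- *proper* if $L(p,\cdot)$ attains its minimum at $p$, for every $p$;
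- *convex* if $l_0$ and $l_1$ are convex;
- *differentiable* if $l_0$ and $l_1$ are differentiable on $(0,1)$, $l_0$ is finite and continuous at $0$, and $l_1$ is finite and continuous at $1$.

The regret of the logarithmic loss is

$$\mathrm{KL}(p\|q)=p\ln\frac pq+(1-p)\ln\frac{1-p}{1-q}.$$

Painsky and Wornell call a loss *admissible* if it is strictly proper, convex, $C^3$, fair and regular. Fair means $l_0(0)=l_1(1)=0$. Regular means $\lim_{q\to0}q\,l_1(q)=\lim_{q\to1}(1-q)\,l_0(q)=0$. Their main theorem concerns the Bregman divergence $D_{-G}(p\|q)=G(q)+(p-q)G'(q)-G(p)$.

**Theorem A** ([1, Theorem 1]). *For every admissible loss, every $C>-\frac12G''(\frac12)$ and all $p,q\in[0,1]$,*

$$\mathrm{KL}(p\|q)\ge\frac1C\,D_{-G}(p\|q).$$

The only earlier proof I know is that of [1], which is also sketched in the conference version [2]. It has four steps.

1. Use Savage's representation [3] to express the regret through the weight function $w=-G''$.
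2. Turn convexity into the differential inequality $-1/q\le w'(q)/w(q)\le1/(1-q)$, as in Reid and Williamson [4].
3. Integrate this inequality on each half of $(0,1)$ to bound $w$.
4. Apply first- and second-derivative tests to $C\,\mathrm{KL}-D_{-G}$, with a separate argument for $p\in\{0,1\}$.

For larger alphabets, [1] assumes either that the Hessians are already comparable (Theorem 3 there) or that the divergence is separable (Theorem 5 there).

**What is new.** The main contribution is the proof in Section 2, which replaces the four steps by a single identity. It gives all of Theorem A and also allows $C=-\frac12G''(\frac12)$. Sections 3 and 4 contain additional results that are not needed for Theorem A. The chief one is an extension to non-separable losses on finite alphabets, which to my knowledge is new.

**What is borrowed.** The first-order condition (1) below goes back to Shuford, Albert and Massengill [5]. The function $h$ in (1) appears in Vovk's criterion for mixability [6], and van Erven, Reid and Williamson [7] characterize mixability by curvature relative to the logarithmic loss. Comparing two divergences through a ratio of derivatives is a standard device; see, for example, [8].

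## 2. The proof

**Theorem 1.** *Let a binary loss be proper, convex and differentiable, and put $c=l_0'(\frac12)$. Then*

$$D(p\|q)\le c\,\mathrm{KL}(p\|q)\qquad\text{for all }p\in[0,1],\ q\in(0,1).$$

*Proof.* For $0<t<1$, the function $L(t,\cdot)$ is minimal at $t$, so

$$(1-t)\,l_0'(t)=-t\,l_1'(t)=:h(t).\tag{1}$$

Both $D(p\|\cdot)$ and $\mathrm{KL}(p\|\cdot)$ vanish at $p$. For $q\ne p$, Cauchy's mean value theorem and (1) therefore give a point $t$ strictly between $p$ and $q$ with

$$0\le\frac{D(p\|q)}{\mathrm{KL}(p\|q)}=\frac{(1-p)\,l_0'(t)+p\,l_1'(t)}{\dfrac{1-p}{1-t}-\dfrac pt}=h(t).\tag{2}$$

Since $h(t)\ge0$, (1) gives $h(t)\le\min\{l_0'(t),-l_1'(t)\}$. This minimum is at most $c$, because $l_0'$ is nondecreasing, $-l_1'$ is nonincreasing, and by (1) both equal $c$ at $\frac12$. ∎

The hypotheses of Cauchy's theorem hold even for $p\in\{0,1\}$. Both functions are continuous on the closed interval between $p$ and $q$. The derivative in the denominator equals $(t-p)/(t(1-t))$, which is nonzero inside that interval.

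**Theorem 1 contains Theorem A.** By (1), $G'=l_1-l_0$ on $(0,1)$. Hence

$$-\tfrac12G''(\tfrac12)=c\qquad\text{and}\qquad G(q)+(p-q)G'(q)=L(p,q),$$

so $D_{-G}=D$ for $0<q<1$. (At $p\in\{0,1\}$, [1] uses the limiting value of $G$, which equals $G(p)$ by regularity.) If $q\in\{0,1\}$, then either $p=q$ and both divergences vanish, or $\mathrm{KL}(p\|q)=\infty$. This proves Theorem A in full.

**Comparison with the earlier proof.** Since $h(t)=t(1-t)w(t)$, both proofs pass through the local bound $h\le c$. Any proof implies this bound, because $h(p)$ is the limit of $D/\mathrm{KL}$ as $q\to p$. Here it comes from the crossing of two monotone slopes, with no weight function, third derivative of $G$, differential inequality or integration. Identity (2) then replaces the derivative tests, and it covers $p<q$, $p>q$ and $p\in\{0,1\}$ at once.

## 3. Three complements

### 3.1 Smoothness is automatic

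The next lemma shows that properness and convexity alone suffice in Theorem 1.

**Lemma 2.** *Every proper convex binary loss is differentiable.*

*Proof.* For $0<t\le\frac12$, properness and convexity give

$$l_0(0)\le l_0(t)\le(1-2t)\,l_0(0)+2t\,l_0(\tfrac12).$$

So $l_0$ is finite and continuous at $0$. The same argument applies to $l_1$ at $1$.

Outside a countable set, both convex functions are differentiable and (1) holds. Fix $s\in(0,1)$. Let $t\to s$ in (1) through such points, first from the right and then from the left, and subtract. This gives $(1-s)J_0+sJ_1=0$, where $J_k\ge0$ is the right derivative of $l_k$ at $s$ minus its left derivative. Hence $J_0=J_1=0$. ∎

### 3.2 The constant is sharp

A differentiable convex function has a continuous derivative, so $h$ is continuous. Letting $q\to p$ in (2) shows that the best constant for a given loss is exactly $\sup h$.

For $0<\varepsilon<1$, take

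$$l_0(q)=\int_0^q\frac{t}{t+\varepsilon}\,dt,\qquad l_1(q)=\int_q^1\frac{1-t}{t+\varepsilon}\,dt.$$

This loss is smooth on $[0,1]$, convex, fair and regular. It is strictly proper because $\partial_qL(p,q)=(q-p)/(q+\varepsilon)$. As $\varepsilon\to0$,

$$c=\frac1{1+2\varepsilon}\to1,\qquad h(\sqrt\varepsilon)=\frac{1-\sqrt\varepsilon}{1+\sqrt\varepsilon}\to1.$$

So the factor $\frac12$ multiplying $-G''(\frac12)$ in Theorem A cannot be lowered.

### 3.3 Separable divergences

The same argument proves Theorem 5 of [1]. Let $g$ be continuous on $[0,1]$ and $C^2$ on $(0,1]$. Put $d_g(p\|q)=g(p)-g(q)-(p-q)g'(q)$, and suppose that $d_g(0\|\cdot)$ is convex. Its derivative $t\,g''(t)$ is then nondecreasing. For $q>0$ and $p\ne q$, Cauchy's theorem gives a point $t$ between $p$ and $q$ with

$$\frac{d_g(p\|q)}{p\ln(p/q)-p+q}=\frac{(t-p)\,g''(t)}{(t-p)/t}=t\,g''(t)\le g''(1).$$

The case $q=0$ is trivial, as before. Summing over coordinates bounds $\sum_i d_g(p_i\|q_i)$ by $g''(1)$ times the generalized KL divergence.

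## 4. Finite alphabets without separability

Let $\Delta$ be the probability simplex with vertices $e_1,\dots,e_m$, where $m\ge2$, and let $\Delta^\circ$ be its relative interior. Let $l_1,\dots,l_m:\Delta\to(-\infty,\infty]$ be convex functions that are finite and $C^2$ on $\Delta^\circ$. Put $L(p,q)=\sum_kp_kl_k(q)$, define $G$ and $D$ as before, and assume that the loss is proper.

Properness makes $G$ finite, so $l_k(r)$ is finite whenever $r_k>0$. On the edge $z_t=(1-t)e_i+te_j$, the pair $(l_i(z_t),l_j(z_t))$ is therefore a proper convex binary loss. It is differentiable by Lemma 2. Its constant from Theorem 1 is

$$c_{ij}=-\frac12\,\frac{d^2}{dt^2}G(z_t)\Big|_{t=1/2}.$$

**Theorem 3.** *For all $p,q\in\Delta$ with $\mathrm{KL}(p\|q)=\sum_kp_k\ln(p_k/q_k)<\infty$,*

$$D(p\|q)\le\Big(\max_{i<j}c_{ij}\Big)\,\mathrm{KL}(p\|q).$$

No factor depending on $m$ appears. The bound is sharp for every $m$: apply the losses of Section 3.2 to the event "outcome 1", and take $p,q$ on an edge containing $e_1$.

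*Proof.* **Step 0: preliminaries.** If $r\in\Delta$, $x\in\Delta^\circ$ and $r_k>0$, then

$$l_k\big((1-s)x+sr\big)\to l_k(r)\qquad\text{as }s\uparrow1.\tag{3}$$

Indeed, for such $k$ let $\delta_k(s)$ be the left side minus the right side. Convexity gives $\limsup\delta_k(s)\le0$, and properness gives $\sum_kr_k\delta_k(s)\ge0$. Together these force each $\delta_k(s)\to0$.

The support of $p$ lies in that of $q$, so by (3) with $r=q$ it suffices to treat $q\in\Delta^\circ$. We may also assume $p\ne q$.

Let $x\in\Delta^\circ$, and let $v$ be a direction with $\sum_kv_k=0$. Properness gives $\sum_kx_k\,\partial_vl_k(x)=0$, so $\partial_vG(x)=\sum_kv_kl_k(x)$. Thus $G$ is $C^3$ on $\Delta^\circ$, and $L(p,x)=G(x)+\partial_{p-x}G(x)$.

Let $H_x$ and $T_x$ be the second and third derivatives of $-G$ at $x$, viewed as symmetric multilinear forms. Since $G$ is a minimum of linear functions, it is concave, and $H_x$ is positive semidefinite. Differentiating the formula for $L(p,x)$ in $x$, and recalling that $l_k=L(e_k,\cdot)$, we get

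$$\partial_vL(p,x)=H_x(x-p,v),\qquad \partial_v^2l_k(x)=H_x(v,v)+T_x(x-e_k,v,v).\tag{4}$$

**Step 1: the mean value theorem.** Put $v=q-p$ and $x=p+\theta v$. For $0<\theta<1$, the $\theta$-derivatives of $D(p\|x)$ and $\mathrm{KL}(p\|x)$ are $\theta H_x(v,v)$ and $\theta\sum_kv_k^2/x_k$. Both divergences are continuous at $\theta=0$, the first by (3). Hence, for some $x\in\Delta^\circ$,

$$\frac{D(p\|q)}{\mathrm{KL}(p\|q)}=\frac{H_x(v,v)}{\sum_kv_k^2/x_k}.\tag{5}$$

**Step 2: the ratio is an average over pairs.** Fix this $x$, and put

$$f_k=v_k/x_k,\qquad h_{ij}=-H_x(e_i-x,\,e_j-x).$$

Then $\sum_kx_kf_k=0$, $\;v=\sum_kx_kf_k(e_k-x)$, and $\sum_jx_jh_{ij}=0$ for each $i$. Expanding the squares gives the usual Dirichlet-form and variance identities

$$H_x(v,v)=\sum_{i<j}h_{ij}\,x_ix_j(f_i-f_j)^2,\qquad \sum_k\frac{v_k^2}{x_k}=\sum_{i<j}x_ix_j(f_i-f_j)^2.$$

So (5) is a weighted average of the numbers $h_{ij}$ with $i<j$. It remains to prove $h_{ij}\le c_{ij}$.

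**Step 3: moving to the midpoint of an edge.** Put $a=e_i-x$ and $b=e_j-x$. For $0\le s<1$, define

$$y=x+\tfrac s2(a+b),\qquad \Phi(s)=sH_y(a,a)+sH_y(b,b)-2H_y(a,b).$$

We have $s\,\frac{dy}{ds}=y-x$. The symmetry of $T_y$, formula (4) and convexity therefore give

$$\begin{aligned}
\Phi'(s)&=\big[H_y(a,a)+T_y(y-x-b,a,a)\big]+\big[H_y(b,b)+T_y(y-x-a,b,b)\big]\\
&=\partial_a^2l_j(y)+\partial_b^2l_i(y)\ \ge\ 0.
\end{aligned}$$

Put $d=b-a=e_j-e_i$. Since $s<1$ and $H_y$ is positive semidefinite,

$$2h_{ij}=\Phi(0)\le\Phi(s)\le H_y(d,d)=\partial_dl_i(y)-\partial_dl_j(y).\tag{6}$$

Now let $s\uparrow1$. By (3), for $k\in\{i,j\}$ the convex functions $t\mapsto l_k((1-s)x+sz_t)$ converge pointwise on $(0,1)$ to the differentiable function $l_k(z_t)$. Their derivatives at $t=\frac12$ lie between left and right difference quotients, so they converge to the derivative of the limit. That is, $s\,\partial_dl_i(y)\to c_{ij}$ and $s\,\partial_dl_j(y)\to-c_{ij}$. The right side of (6) tends to $2c_{ij}$, and so $h_{ij}\le c_{ij}$. ∎

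## References

1. A. Painsky and G. W. Wornell, Bregman divergence bounds and universality properties of the logarithmic loss, *IEEE Trans. Inform. Theory* 66(3), 2020. arXiv:1810.07014.
2. A. Painsky and G. W. Wornell, On the universality of the logistic loss function, *Proc. IEEE Int. Symp. Inform. Theory*, 2018. arXiv:1805.03804.
3. L. J. Savage, Elicitation of personal probabilities and expectations, *J. Amer. Statist. Assoc.* 66 (1971), 783–801.
4. M. D. Reid and R. C. Williamson, Composite binary losses, *J. Mach. Learn. Res.* 11 (2010), 2387–2422.
5. E. H. Shuford, A. Albert and H. E. Massengill, Admissible probability measurement procedures, *Psychometrika* 31 (1966), 125–145.
6. V. Vovk, The fundamental nature of the log loss function, 2015. arXiv:1502.06254.
7. T. van Erven, M. D. Reid and R. C. Williamson, Mixability is Bayes risk curvature relative to log loss, *J. Mach. Learn. Res.* 13 (2012), 1639–1663.
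8. I. J. Taneja, On mean divergence measures, 2005. arXiv:math/0501298.
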